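\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\thm}[2]{\vspace{3mm}\noindent{\bf Theorem #1.} {\it #2}\vspace{3mm}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\sloppy

\begin{center}
{\bf EXACT SOLUTIONS OF THE HYPERBOLIC GENERALIZATION OF BURGERS EQUATION,
DESCRIBING MERGING FRONTS UNDER A SINGLE CONDITION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The known bi-soliton solutions of the hyperbolic Burgers equation with a cubic
source require three or four relations between the parameters. We show that one
relation, Heaviside's distortionless condition, is enough. For every bistable
cubic, and a suitable relaxation time, this gives exact solutions in which two
fronts merge or annihilate. The condition is also necessary within a class
containing all Hirota bi-solitons and, apart from explicit exceptional
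parameters, for solutions rational of any degree in any number of exponentials.

\section{Introduction}

Travelling wave (TW) solutions can be written down for many non-linear transport
equations. Formulae for the interaction of two such waves, known as bi-soliton
solutions, are rare unless the equation is integrable. The classical example is
due to Kawahara and Tanaka \cite{KT}. In their solution of a parabolic equation
with a cubic source, two fronts joining three equilibria merge into one. Similar
solutions exist in the presence of convection \cite{V,HG}.

Less is known about the hyperbolic generalization of Burgers equation (GBE)
\begin{equation}\label{GBE}
\tau u_{tt}+u_t+uu_x+Bu_x-\kappa u_{xx}=F(u)\equiv\lambda(u-m_1)(u-m_2)(u-m_3),
\end{equation}
where $\tau,\kappa>0$, $\lambda\ne0$ and all parameters are real.
Vladimirov \cite{V} found a bi-soliton solution by a modified Hirota method,
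under four relations between the parameters (see also \cite{VM}).
Vladimirov and Kutafina \cite{VK} used a conditional symmetry to obtain solutions
with an arbitrary function, under three relations (see also \cite{KV}).
Kutafina \cite{K} reached solutions of the same type from the fractional-linear
superposition formula of Danilov, Maslov and Volosov \cite{DMV}, applied to two
constant states. The bi-soliton families of \cite{V,VK,K} involve only two
equilibria, and all of them need $\lambda=1/(8\kappa)$. In particular they miss
the bistable case $\lambda<0$.

Here we replace one of the constant states in the superposition formula by a
front moving with the characteristic speed. The only relation then needed is
\begin{equation}\tag{H}
4\kappa F'(m)=(m+B)^2-\frac{\kappa}{\tau}\qquad\mbox{for some root $m$ of $F$.}
\end{equation}

In section 2 we pass to characteristic variables. In section 3 we construct the
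solutions, describe the interaction of the fronts, and prove that (H) is
necessary and sufficient in a class that contains the ansatz of \cite{V}.
Section 4 treats rational expressions of arbitrary degree in arbitrarily many
exponentials, a generalization raised at the end of \cite{V}.

\section{Characteristic form of GBE and its sonic TW solutions}

Put
\[
c=\sqrt{\kappa/\tau},\quad \xi=-\frac{x+ct}{4\kappa},\quad
\eta=-\frac{x-ct}{4\kappa},\quad a=B+c,\quad b=B-c .
\]
After multiplication by $-4\kappa$, equation (\ref{GBE}) becomes
\begin{equation}\label{E}
u_{\xi\eta}+(u+a)u_\xi+(u+b)u_\eta+P(u)=0,
\end{equation}
where
\[
P=4\kappa F=\mu u^3+P_2u^2+P_1u+P_0,\qquad \mu=4\kappa\lambda\ne0,\qquad a\ne b .
\]
Two operations preserve this form. A {\it shift} of $u$ by a constant adds the
same constant to $a$ and $b$. The {\it interchange} exchanges $(\xi,a)$ with
$(\eta,b)$.

The linearization of (\ref{E}) at a root $m$ of $P$ is
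\begin{equation}\label{lin}
{\cal L}=(\partial_\xi+m+b)(\partial_\eta+m+a)-H(m),\qquad
H(u)=(u+a)(u+b)-P'(u).
\end{equation}
Condition (H) says that $P$ and $H$ have a common root. At that root the
telegraph operator $\cal L$ factorizes, which is Heaviside's condition for a
distortionless line. Both operations above preserve (H).

By a TW we mean a function of one linear form in $t,x$; constants and complex
forms are allowed. A TW $u=\phi(\xi)$ moves with the characteristic speed $-c$
and will be called {\it sonic}. It obeys the first order equation
\begin{equation}\label{sonic}
(\phi+a)\phi'+P(\phi)=0,
\end{equation}
which is solved by an elementary quadrature for all values of the parameters.

\section{Bi-soliton solutions}

\subsection{Procedure based on a sonic TW solution}

Assume (H) and shift so that $m=0$. Then $P_0=0$, $P_1=ab$, and (\ref{E}) reads
\begin{equation}\label{EH}
(\partial_\xi+b)(\partial_\eta+a)u+u(u_\xi+u_\eta)+P_2u^2+\mu u^3=0 .
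\end{equation}
We look for solutions of the form
\begin{equation}\label{sol}
u=\frac{\phi(\xi)}{1+\exp[a\eta-\Theta(\xi)]}.
\end{equation}
Write $u=\phi s$. Since $s_\eta=-as(1-s)$ and $s_\xi=\Theta's(1-s)$, we have
$(\partial_\eta+a)u=a\phi s^2$ and
\begin{align*}
(\partial_\xi+b)(\partial_\eta+a)u&=as^2\,[\phi'+b\phi+2\phi\Theta'(1-s)],\\
u(u_\xi+u_\eta)&=\phi s^2\,[\phi'+\phi(\Theta'-a)(1-s)],\\
P_2u^2+\mu u^3&=s^2\,[P(\phi)-ab\phi-\mu\phi^3(1-s)].
\end{align*}
The left-hand side of (\ref{EH}) is therefore
\[
s^2\,[(\phi+a)\phi'+P(\phi)]
+\phi s^2(1-s)\,[(\phi+2a)\Theta'-\phi(\mu\phi+a)].
\]
This proves the following statement.

\thm{1}{Let {\rm (H)} hold, with the root shifted to $m=0$. If $\phi$ is any
solution of {\rm (\ref{sonic})} and
\begin{equation}\label{Th}
(\phi+2a)\,\Theta'=\phi\,(\mu\phi+a),
\end{equation}
then {\rm (\ref{sol})} satisfies GBE. The interchange gives a second family.}

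For non-constant $\phi$, both $d\xi/d\phi$ and $d\Theta/d\phi$ are rational in
$\phi$. The solution is thus elementary in parametric form. Two special cases
deserve mention.

If $P=\frac12u(u+2a)(u+b)$, we may take $\phi\equiv-2a$. Then (\ref{Th}) holds
for every $\Theta$, and we recover the front solutions of \cite{VK}. Theorem 2
of \cite{V} belongs to this degenerate case. Its computations use the cubic
$\lambda u(u-S)(u+Q)$, and its parameters give $\mu=1/2$ and
$\{a,b\}=\{-S/2,\,Q\}$.

If $P=u(u+a)(\mu u+b)$ with $ab(b-2a\mu)\ne0$, the quadratures can be inverted.
With $X=C_1e^{b\xi}$ and $Y=C_2e^{a\eta}$ we find $\phi=b/(X-\mu)$ and
\begin{equation}\label{rat}
u=b\left[X-\mu+\frac{YX^{n+1}}{(2aX+b-2a\mu)^{n}}\right]^{-1},\qquad
n=\frac{a(2\mu-1)}{b-2a\mu}.
\end{equation}
For every $\mu<0$, a choice of $b/a$ makes $n$ any positive integer. So GBE has
bi-solitons that are rational in two exponentials and of arbitrarily high degree.

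\subsection{Interaction of the fronts in the bistable case}

Let $\lambda<0$ and $m_1<m_2<m_3$. Since $F'(m_1)<0$, condition (H) holds at
$m_1$ for exactly one positive relaxation time,
\begin{equation}\label{tau}
\tau=\frac{\kappa}{(m_1+B)^2-4\kappa F'(m_1)} .
\end{equation}
Shift so that $m_1=0$. Then $ab=P'(0)<0$ and $a>b$, so $a>0$.

\step{1}
Equations (\ref{sonic}) and (\ref{Th}) are regular for $\phi\ge0$. For $i=1$ or
$i=3$, choose $\phi(0)$ strictly between $m_2$ and $m_i$. By the sign of $P$,
the function $\phi$ is monotone on $\mathbb R$, with $\phi(+\infty)=m_2$ and
$\phi(-\infty)=m_i$. The roots are simple, so both limits are approached
exponentially. At the end where $\phi\to m_r$ we therefore have
\[
\Theta=l_r\xi+\theta_r+o(1),\qquad l_r=\frac{m_r(\mu m_r+a)}{m_r+2a},
\]
with a constant $\theta_r$. Put $U_r=m_r/[1+\exp(a\eta-l_r\xi-\theta_r)]$. Then
$U_1=0$. By Theorem 1 with constant $\phi$, the functions $U_2$ and $U_3$ are
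kink solutions. Their velocities are
\begin{equation}\label{vel}
v_r=c\,\frac{a+l_r}{a-l_r}=c\,\frac{2a^2+2am_r+\mu m_r^2}{2a^2-\mu m_r^2}>-c .
\end{equation}

\step{2}
The exponent in (\ref{sol}) equals $a\xi-\Theta(\xi)+act/(2\kappa)$. It
increases with $\xi$, because
\[
a-\Theta'=\frac{2a^2-\mu\phi^2}{\phi+2a}>0 .
\]
The same holds for the exponents of the $U_r$. Fix a large number $A$.

On $\xi\le-A$ the difference $u-U_i$ is small, uniformly in $t$. On $\xi\ge-A$
both $u$ and $U_i$ tend to zero uniformly as $t\to+\infty$.

On $\xi\ge A$ both $u-U_2$ and $\phi-m_2$ are small, uniformly in $t$. On
$\xi\le A$ both $u-\phi$ and $U_2-m_2$ tend to zero uniformly as $t\to-\infty$.

Letting $A\to\infty$ we obtain the following result.

\thm{2}{Let $\lambda<0$, $\kappa>0$, $B$ and $0=m_1<m_2<m_3$ be arbitrary, and
let $\tau$ be given by {\rm (\ref{tau})}. For $i=1,3$ the solution
{\rm (\ref{sol})} chosen above is analytic and bounded on the whole
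$(t,x)$-plane. Uniformly in $x$,
\[
u-(U_2+\phi-m_2)\to0\quad(t\to-\infty),\qquad u-U_i\to0\quad(t\to+\infty).
\]
For $i=3$, a front from $m_1$ to $m_2$ with velocity $v_2$ and a front from $m_2$
to $m_3$ with velocity $-c$ merge into a front from $m_1$ to $m_3$ with velocity
$v_3$. For $i=1$, two fronts with velocities $v_2$ and $-c$ annihilate.}

The reflection $(u,x,B)\mapsto(-u,-x,-B)$ gives the corresponding statement when
(H) holds at $m_3$.

As an example, take
\[
\tfrac19u_{tt}+u_t+uu_x-u_{xx}=u-u^3 .
\]
After the shift, $a=2$ and $b=\mu=-4$. The merging solution is
\[
u=-1+\frac{\phi}{1+(2-\phi)\left(\dfrac{\phi+4}{\phi-1}\right)^{3/10}e^{(3t-x)/2}},
\qquad \frac{(\phi-1)^3}{\phi\,(2-\phi)^2}=e^{x+3t},
\]
with $1<\phi<2$. Two fronts with velocities $2$ and $-3$ merge into a translate
of the standing kink $\tanh(x/2)$.

\subsection{Necessity of the Heaviside condition}

Consider now
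\begin{equation}\label{ans}
u=\frac{g_0(z)+g_1(z)e^{\omega}}{f_0(z)+f_1(z)e^{\omega}},
\end{equation}
where $z=\alpha\xi+\beta\eta$ and $\omega$ are any non-proportional complex
linear forms, and $f_i,g_i$ are any functions analytic near some point. This
class contains the ansatz of \cite{V}, with no restriction on wave numbers or
velocities.

Suppose that (\ref{ans}) is a solution and is not a TW. Then
$f_0f_1\not\equiv0$, since otherwise the term with $e^{\pm3\omega}$ in $\mu u^3$
could not cancel. Hence
\[
u=M(z)+j(z)\,T,\qquad T=\tanh\vartheta,\qquad
2\vartheta=\omega+\log(f_1/f_0),\qquad j\not\equiv0 .
\]
The functions $k=\vartheta_\xi$ and $l=\vartheta_\eta$ depend only on $z$, and
$\beta k-\alpha l=\sigma$ is a non-zero constant. Put $\gamma=\alpha+\beta$ and
$d=a\alpha+b\beta$. The coefficients of $T(1-T^2)$, $1-T^2$, $T$ and $1$ in
(\ref{E}) give the following system (compare \cite{K}):
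\begin{gather}
2kl-j(k+l)+\mu j^2=0,\label{A}\\
(\alpha l+\beta k-\gamma j)j'+\beta jk'
 +j\left[(M+a)k+(M+b)l-\tfrac12P''(M)j\right]=0,\label{B}\\
\alpha\beta j''+(\gamma M+d)j'+\gamma jM'+P'(M)j+\mu j^3=0,\label{C}\\
\alpha\beta M''+(\gamma M+d)M'+\gamma jj'+P(M)+\tfrac12P''(M)j^2=0.\label{D}
\end{gather}
We assume that (H) fails and derive a contradiction in four cases. In Steps 1
and 2, $\alpha\beta\ne0$; there we rescale $z$ and shift $u$ so that
$\alpha\beta=1$ and $P_2=0$.

\step{1}
Let $j$ be constant. By (\ref{A}), $k$ and $l$ are constant, so $M$ is not.
Then (\ref{B}) gives $ak+bl=0$. Equation (\ref{C}) gives
$\gamma M'=-3\mu M^2-P_1-\mu j^2$, so $\gamma\ne0$. Now (\ref{D}) is a polynomial
identity in $M$, and its $M^2$ term gives $a\alpha+b\beta=0$. Since
$\sigma\ne0$, we get $a=b=0$, which is impossible.

\step{2}
Let $j$ be non-constant. The point $(j,k,l)$ moves on an irreducible component
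$\Gamma$ of the conic (\ref{A}) in the plane $\beta k-\alpha l=\sigma$. The conic
contains the points $O_1:\ j=l=0$ and $O_2:\ j=k=0$. It is irreducible if
$\mu\ne1/2$. If $\mu=1/2$, each of its two lines contains one of these points.
By the interchange we may assume $O_1\in\Gamma$. At $O_1$ the function $j$ is a
local coordinate.

Solve (\ref{B}) for $j'$, then solve (\ref{C}) for $M'$, and substitute both into
(\ref{D}). This gives
\[
j'=jR_1,\qquad M'=R_2,\qquad R_3=0 .
\]
Each $R_n$ is a polynomial in $M$ of degree at most $n$, whose coefficients are
rational on $\Gamma$ and regular at $O_1$. At $O_1$,
\begin{gather*}
R_1=-\alpha(M+a),\qquad R_2=\alpha H(M),\\
R_3=P(M)+H(M)\left[\alpha^2\big(H'(M)+M+a\big)+M+b\right].
\end{gather*}
If the last polynomial vanished identically, $H$ would be a quadratic divisor of
$P$, and (H) would hold. So $M$ is an algebraic function on $\Gamma$, and it
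satisfies $jR_1\,dM/dj=R_2$. Continue it to $O_1$, where it has a Puiseux
expansion in $j$.

If $M$ has a finite limit $m$, then $j\,dM/dj\to0$, so $H(m)=0$. Then $R_3=0$
gives $P(m)=0$, which is excluded. Thus $M\sim Cj^\nu$ with $\nu<0$.

Put $h=1-3\mu$. The differential equation gives $\nu=-h$. Hence $\mu<1/3$, and
$\Gamma$ contains $O_2$ as well. The coefficient of $M^3$ in $R_3$ must vanish at
$O_1$. It equals $(1-2\mu)(3\alpha^2h+1)$ there, so $3\alpha^2h=-1$. The same
argument at $O_2$ gives $3\beta^2h=-1$. Since $\alpha\beta=1$ and $h>0$, we get
$h=1/3$ and $\alpha^2=\beta^2=-1$.

Now $M\sim Cj^{-1/3}$, so the cubic term of $R_3$ is bounded. The coefficient of
$M^2$ must therefore vanish at $O_1$ too. It equals $-\frac23(2a+b)$. Likewise
$a+2b=0$ at $O_2$, and again $a=b=0$.

\medskip
It remains to treat $\alpha\beta=0$. By the interchange we may take $z=\xi$.
Then $l$ is a non-zero constant, and (\ref{C}), (\ref{D}) say that $u_1=M-j$ and
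$u_2=M+j$ solve (\ref{sonic}).

\step{3}
Let one of $u_1,u_2$ be constant. After changing the signs of $j,\vartheta$ if
necessary and shifting, $u_1=0$ and $P_0=0$. Equations (\ref{A}), (\ref{B}) become
\[
k(2l-j)=j(l-\mu j),\qquad
(l-j)\frac{j'}{j}+(j+a)k+(j+b)l-(3\mu j+P_2)j=0 .
\]
Suppose $j$ is non-constant. Multiply the second equation by $2j+a$, and use the
first one together with $(2j+a)j'/j=-P(2j)/(2j)$. The result is a rational
identity in $j$, which at $j=0$ reads $l(ab-P_1)=0$.

Suppose $j$ is constant. Then $k$ is not, because $u$ is not a TW. The two
equations force $j=2l=-a$, $\mu=1/2$ and $P_2=a+b/2$, and then $P(2j)=0$ gives
$P_1=ab$. In both cases (H) holds.

\step{4}
Let $u_1,u_2$ both be non-constant, and shift so that $a=0$. By (\ref{sonic}),
$j'/j=-2\mu M-P_2+P_0/(u_1u_2)$. Eliminating $k$ from (\ref{A}), (\ref{B}) we
obtain
\begin{equation}\label{G}
l\,u_1u_2\left[2(1-2\mu)lM+(b-P_2)(2l-j)\right]+P_0(l-j)(2l-j)=0 .
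\end{equation}

Suppose $P_0=0$. Then $u_1,u_2$ are distinct non-constant solutions of one
Riccati equation with constant coefficients. Each has poles in $\mathbb C$, and
by uniqueness for $1/u_i$ they have no common pole. So $1,M,j$ are linearly
independent, and (\ref{G}) gives $\mu=1/2$, $P_2=b$. Then $P(u)=-uH(u)$ and (H)
holds.

Suppose $P_0\ne0$. Then (\ref{G}) is a curve of degree at most two in each of
$u_1,u_2$, and it avoids the origin. On the compact Riemann surface of the
component traced by our solution,
\[
\frac{u_1\,du_1}{P(u_1)}=\frac{u_2\,du_2}{P(u_2)} .
\]
The only zero of $u\,du/P(u)$ on the Riemann sphere is $u=0$. So $u_2$ is
ramified at every zero of $u_1$, and conversely. Both functions thus have degree
two, and the component is the whole curve (\ref{G}).

This curve contains the smooth points $(u_1,u_2)=(0,4l)$ and $(-4l,0)$. The
condition $du_2=0$ at the first gives $P_0=32(1-2\mu)l^3$. The condition $du_1=0$
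at the second gives $P_0=-32(1-2\mu)l^3$. This contradicts $P_0\ne0$.

\medskip
Conversely, let (H) hold with $m=0$. As $a\ne b$, we may assume $a\ne0$. Take
(\ref{sol}) with non-constant $\phi$. A constant vector field annihilating $u$
must annihilate $\phi$, so it is a multiple of $\partial_\eta$. Since
$u_\eta\not\equiv0$, the solution is not a TW. We have proved:

\thm{3}{GBE has a solution of the form {\rm (\ref{ans})} which is not a TW if and
only if {\rm (H)} holds.}

\section{Multi-soliton solutions}

Let now $u=g/f$ be a solution, where $f$ and $g$ are finite linear combinations
of exponentials of complex linear forms. We regard $f,g$ as coprime Laurent
polynomials in $X_i=e^{\omega_i}$, $i=1,\dots,N$, with the $\omega_i$ linearly
independent over $\mathbb Q$. Then (\ref{E}) is an identity between rational
functions of $X_1,\dots,X_N$. Throughout this section we assume that {\it $u$ is
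not a TW and {\rm (H)} fails}.

We use truncation along Newton polytopes \cite{Bruno} and the analysis of poles
familiar from the Painlev\'e test \cite{WTC}. Eremenko \cite{Er} used such an
analysis to classify meromorphic TW solutions. We also need a standard fact,
which follows from the faithful flatness of completion:

\medskip\noindent
(F) {\it If $f,g$ are holomorphic germs and $g/f$ is a formal power series, then
$g/f$ is holomorphic.}

\subsection{Reduction to two exponentials}

\step{1}
Give the $X_i$ integer weights and expand $u=\sum_{n\ge n_0}u^{(n)}$ in rational
functions homogeneous of weight $n$. Differentiation preserves weights. A leading
term of negative weight is thus impossible, because its cube could not cancel in
(\ref{E}).

It follows that the Newton polytope of $g$ lies in the Newton polytope $\Delta$
of $f$. For every face $E$ of $\Delta$ we also get a solution
$u_E=u^{(0)}=g_E/f_E$, where only the monomials on $E$ are kept.

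We claim that {\it $u_E$ is non-constant for every edge $E$}. Suppose $u_E=m$,
so that $P(m)=0$ and $H(m)\ne0$. Let $Z=e^z$ be a primitive monomial along $E$.
Each $u^{(n)}$ is a finite sum of terms $e^\omega W(Z)$, with rational $W$ and
with monomials $e^\omega$ distinct modulo powers of $Z$. For $n\ge1$, equation
(\ref{E}) expresses ${\cal L}u^{(n)}$ as a differential polynomial in the earlier
terms.

On each $W$, the operator (\ref{lin}) acts as a polynomial in $Z\,d/dZ$. This
polynomial is non-zero, because the symbol of $\cal L$ vanishes on no line when
$H(m)\ne0$. So it cannot remove a pole at a point $Z\ne0,\infty$. By induction
all $u^{(n)}$ are Laurent polynomials.

Take the weight vector primitive, and choose monomial coordinates $(y,s)$ in which
$s$ has weight one and the $y_i$ have weight zero. Normalize $f$ to be a
polynomial in $s$ with $f(y,0)=f_E$. As $f_E$ is not a monomial, it has a zero
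$y_0$ with non-zero coordinates. By (F), $g/f$ is holomorphic at $(y_0,0)$,
although $f$ vanishes there. This contradicts coprimality and proves the claim.

\step{2}
Each edge of $\Delta$ determines a non-zero linear form $z$. These forms are not
all proportional, since $u$ is not a TW. Any two edges are joined by a chain of
two-dimensional faces in which neighbours share an edge. Hence some
two-dimensional face $E$ has two edges with non-proportional forms. By Step 1,
$u_E$ has non-constant truncations along both edges, so $u_E$ is not a TW.

Suppose in addition that $u$ has degree one in $X_1$. Then $\Delta$ lies between
two consecutive levels of the exponent of $X_1$ and meets both. Its
two-dimensional faces meeting both levels correspond to the edges of its middle
section. They are therefore connected through common edges, and they span all
directions of $\Delta$. So $E$ can be chosen among them. Then $u_E$ has the form
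(\ref{ans}), contrary to Theorem 3. Thus degree one is impossible.

In the general case we replace $u$ by $u_E$, written in lowest terms. From now on
$N=2$ and $\omega_1,\omega_2$ are not proportional, so $\xi,\eta$ are local
coordinates on $(\mathbb C^*)^2$.

\subsection{Analysis of the poles}

\step{3}
Along any polar curve the pole of $u$ is simple, since otherwise $\mu u^3$
dominates in (\ref{E}). The function $v=1/u$ satisfies
\begin{equation}\label{V}
vv_{\xi\eta}=2v_\xi v_\eta-(1+av)v_\xi-(1+bv)v_\eta+v^3P(1/v).
\end{equation}
On each component of $f=0$, the rational functions $p=v_\xi$ and $q=v_\eta$ thus
obey
\begin{equation}\label{conic}
(2p-1)(2q-1)=1-2\mu,\qquad p\,d\xi+q\,d\eta=0 .
\end{equation}
Suppose $q$ is non-constant on some component. Then it has a pole on the compact
Riemann surface of that component. At this pole $p\to1/2$ and $d\eta/d\xi\to0$.

Assume first that the pole lies outside $(\mathbb C^*)^2$. The orders of
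$X_1,X_2$ there are weights which select an edge $E$ of $\Delta$, and $dz$ is
regular for the corresponding form $z$. The differentials $d\xi,d\eta$ have at
most simple poles and are not both regular. Since $d\eta/d\xi\to0$, the
differential $d\eta$ is regular, so $z$ is proportional to $\eta$.

By Step 1, $u_E$ is a non-constant rational function of $Z$, and
$(u_E+b)\partial_\eta u_E+P(u_E)=0$. It takes the value $-b$ somewhere on the
Riemann sphere, and $Z\,du_E/dZ$ is finite there. Hence $P(-b)=0$.

Otherwise the pole of $q$ lies over a finite point. At that point neither $u$ nor
$v$ is holomorphic, and a polar branch is tangent to a line $\eta=\rm const$.
Steps 4 and 5 deal with this case.

\step{4}
Let neither $u$ nor $v$ be holomorphic at some point, which we take as the
origin. Expand $u=\sum u_n(\xi)\eta^n$ and $v=\sum v_n(\xi)\eta^n$. Whenever the
series in question has no negative powers, (\ref{E}) and (\ref{V}) give, for
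$n\ge1$,
\begin{gather}
u_n'+(u_0+b)u_n=-\frac12\sum_{0<i<n}u_iu_{n-i}
 -\frac1n\big[(u+a)u_\xi+P(u)\big]_{n-1},\label{ru}\\
v_0v_n'+(1+bv_0-2v_0')v_n=Q_n .\label{rv}
\end{gather}
Here $[\cdot]_{n-1}$ is the coefficient of $\eta^{n-1}$, and $Q_n$ is a
differential polynomial in $v_0,\dots,v_{n-1}$.

If $u(\xi,0)$ were holomorphic at $\xi=0$, all $u_n$ would be holomorphic by
(\ref{ru}), and so would $u$ by (F). Hence $v_0$ is holomorphic and $v_0(0)=0$.
By (F), some first $v_n$ has a pole, of order $r\ge1$ say. Then (\ref{rv}) forces
$(r+2)v_0'(0)=1$. Using also the interchange, we conclude that
\begin{equation}\label{KK}
u(\xi,0)\sim\frac{1+K}{\xi},\qquad u(0,\eta)\sim\frac{1+K'}{\eta},
\qquad K,K'\in\{2,3,\dots\}.
\end{equation}

For $\rho\ge1$ let $u_{[\rho]}$ be the leading part of $u$ when $\xi,\eta$ have
weights $1,\rho$. For large $\rho$ it is $(1+K)/\xi$. As $\rho$ decreases, it can
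change only at the finitely many slopes of the Newton diagrams of $f$ and $g$ at
the origin.

Suppose the leading part is $(1\pm K)/\xi$ just above $\rho$. Then
$u_{[\rho]}=\xi^{-1}U(y)$, where $y=\eta/\xi^\rho$, $U$ is rational and
$U(0)=1\pm K$. The leading part just below $\rho$ is given by the behaviour of
$U$ at infinity. For $\rho>1$ the dominant terms of (\ref{E}) are
$(u_\xi+u^2/2)_\eta$, so
\begin{equation}\label{U}
2\rho\,yU'=(U-1)^2-K^2 .
\end{equation}
The non-constant solutions are
$U=1+K(1+Cy^{K/\rho})/(1-Cy^{K/\rho})$, $C\ne0$. They pass from $1+K$ at $y=0$ to
$1-K$ at infinity. So there is at most one such {\it switch} in the range
$\rho>1$, and
\begin{equation}\label{pm}
u_{[1]}(\xi,0)=(1\pm K)/\xi,\qquad u_{[1]}(0,\eta)=(1\pm K')/\eta .
\end{equation}
The first sign is minus exactly when a switch occurs, and the second formula
follows by the interchange. The function $u_{[1]}$ is homogeneous of degree $-1$
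and solves
\begin{equation}\label{hom}
u_{\xi\eta}+u(u_\xi+u_\eta)+\mu u^3=0 .
\end{equation}
Note that $1/(p\xi+q\eta)$ solves (\ref{hom}) whenever the constants $p,q$ lie on
the conic in (\ref{conic}).

\step{5}
Suppose also that a polar branch through the origin is tangent to $\eta=0$. We
show that $\mu$ is then a rational number in $(0,1/3)$.

If $u_n=O(\xi^{-1-n})$ for all $n$, then $\xi u(\xi,\xi y)$ is holomorphic at
$\xi=y=0$ by (F), which excludes such a branch. Let $n$ be the first index for
which this bound fails. The right side of (\ref{ru}) is then $O(\xi^{-2-n})$, so
$u_n\sim C\xi^{-1-K}$ with $C\ne0$ and $K>n$.

Put $\rho=K/n$. Induction in (\ref{ru}) gives $u_i=O(\xi^{-1-\rho i})$ for all
$i$. With $\xi=s^n$ and $\eta=s^Ky$, the function $\xi u$ is thus a power series
in $s,y$, whose restriction to $s=0$ is $1+K+Cy^n+\cdots$. So a switch occurs at
$\rho$.

By (\ref{E}), $(u+a)u_\xi+P(u)$ is the $\eta$-derivative of a meromorphic
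function. Integrate it in $y$ over a small circle around a pole of $U$, and let
$s\to0$. This gives
\[
\mu\Res U^3=\Res\,(U^2+\rho yUU')=(1-\rho/2)\Res U^2 .
\]
Put $I_i=\Res\,(U-1)^i$, so that $I_1\ne0$. From (\ref{U}) and integration by
parts, $I_2=-2\rho I_1$ and $I_3=(K^2+2\rho^2)I_1$. Consequently
\begin{equation}\label{mu}
\mu=\frac{\delta}{K^2-1+2\delta},\qquad\delta=(\rho-1)(\rho-2).
\end{equation}
Since $-1/4\le\delta<K^2-1$, the number $\mu$ is rational and
\begin{equation}\label{range}
-\frac1{4K^2-6}\le\mu<\frac13 .
\end{equation}

It remains to exclude $\mu<0$. Write $u_{[1]}=\sum c_i\xi^{-1-i}\eta^i$, where
$c_0=1-K$. In the recursion (\ref{ru}) for equation (\ref{hom}), the coefficient
of $c_i$ is $-(i+K)\ne0$. The series is therefore unique, and
$u_{[1]}=1/(p\xi+q\eta)$ with $p=1/(1-K)$ and $q$ given by (\ref{conic}). By
(\ref{pm}), $q=1/(1+K_*)$ with $K_*=\pm K'$. Thus
\[
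\mu=p+q-2pq=\frac{K-K_*}{(K-1)(K_*+1)} .
\]
If this is negative, then $K_*>K$ or $K_*\le-2$, and
$|\mu|\ge1/[(K-1)(K+2)]$. That contradicts (\ref{range}), because
$(K-1)(K+2)<4K^2-6$ for $K\ge2$.

\step{6}
Finally we show that $p,q$ cannot both be constant on every component. If they
were, the polar set would consist of straight lines in the $(\xi,\eta)$-plane.

Suppose all these lines are tangent to one constant vector field $D$. Every
irreducible factor $f_1$ of $f$ then divides $Df_1$, so $Df_1$ is a constant
multiple of $f_1$. Hence $\Delta$ is a segment or a point, and $u$ is a TW.

So two of the lines meet, say at the origin. Let $L_i=p_i\xi+q_i\eta$ define the
polar lines through this point. Then $u-\sum1/L_i$ is holomorphic there, and
$u_{[1]}=\sum1/L_i$. The function $v$ is not holomorphic, since otherwise
(\ref{conic}) and $\mu\ne0$ would make its zero set smooth. By (\ref{KK}), all
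$p_i,q_i$ are non-zero and
\begin{equation}\label{six}
\sum_i\left(\frac1{p_i}+\frac1{q_i}\right)=K+K'+2\ge6 .
\end{equation}

The non-zero function $u_{[1]}-1/L_i$ vanishes on $L_i=0$ to some order
$n_i\ge0$. The terms of order $L_i^{n_i-2}$ in (\ref{hom}) give
\[
p_iq_i\,n_i(n_i-1)+(p_i+q_i)(n_i-1)+3\mu=0 .
\]
Together with $p_i+q_i=2p_iq_i+\mu$ this yields
\[
\mu=(1-n_i)p_iq_i,\qquad \frac1{p_i}+\frac1{q_i}=3-n_i .
\]
So $n_i\ne1$, and $n_i$ determines the unordered pair $\{p_i,q_i\}$. Each value
of $n_i$ thus occurs at most twice. If the value $0$ occurred at most once, the
sum (\ref{six}) would be at most $3+1+1=5$.

Hence there are two lines with coefficients $(p,q)$ and $(q,p)$, where $p\ne q$
and $p+q=3\mu$. Substitute $u=1/L+w$ into (\ref{E}) near a generic point of the
first line. The terms of order $L^{-2}$ give
$(3\mu-p-q)w+P_2-ap-bq=0$, that is, $ap+bq=P_2$. The second line gives
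$aq+bp=P_2$. So $(a-b)(p-q)=0$, a contradiction.

\medskip
By Step 6, one of $p,q$ is non-constant on some component. If $\mu\ne1/2$, both
are, by (\ref{conic}). By Steps 3--5, a non-constant $q$ implies $P(-b)=0$ or
$\mu\in\mathbb Q\cap(0,1/3)$. The interchange gives the same for $p$, with $a$ in
place of $b$. Together with Step 2 this proves the following statement.

\thm{4}{Suppose that GBE has a solution which is not a TW and is a rational
function of $e^{\omega_1},\dots,e^{\omega_N}$, where the complex linear forms
$\omega_i$ are independent over $\mathbb Q$. Then at least one of the following
holds:
\begin{itemize}
\item[\rm(i)] condition {\rm (H)};
\item[\rm(ii)] $4\kappa\lambda$ is a rational number between $0$ and $1/3$;
\item[\rm(iii)] both numbers $-B\pm\sqrt{\kappa/\tau}$ are roots of $F$, or one of
them is a root and $8\kappa\lambda=1$.
\end{itemize}
If the solution has degree one in at least one of the exponentials, as in
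Hirota's $N$-soliton ansatz, then {\rm (H)} holds.}

\section{Concluding Remarks}

The three or four relations required by the bi-soliton families of
\cite{V,VK,K} have been replaced by the single condition (H), which leaves the
cubic source free. To our knowledge, Theorem 2 gives the first exact analogue of
the Kawahara--Tanaka solution for the bistable GBE with $\tau>0$.

The remaining condition cannot be removed by adding terms to the Hirota ansatz.
By Theorem 4, for almost all values of the parameters every quotient of
exponential sums that solves GBE is a TW. In the bistable case, (H) is necessary
for any other such solution outside the set (iii), which has codimension two.

We have not decided whether cases (ii) and (iii) of Theorem 4 occur without (H).
Any such solution would have degree at least two in every exponential on which it
depends. The stability of the solutions of Theorem 2 is also left open.

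\begin{thebibliography}{99}

\bibitem{KT} T. Kawahara and M. Tanaka, Phys. Lett. A {\bf 97} (1983), 311--314.

\bibitem{V} V. Vladimirov, Exact solution of the hyperbolic generalization of
Burgers equation, describing travelling fronts and their interaction,
arXiv:nlin/0609054.

\bibitem{HG} W. Hereman and \"U. G\"okta\c{s}, Symbolic computation of solitary
wave solutions and solitons through homogenization of degree, arXiv:2307.08888.

\bibitem{VM} V. A. Vladimirov and Cz. Maczka, Rep. Math. Phys. {\bf 60} (2007),
317--328.

\bibitem{VK} V. A. Vladimirov and E. V. Kutafina, Analytical description of the
coherent structures within the hyperbolic generalization of Burgers equation,
arXiv:nlin/0607013.

\bibitem{KV} E. V. Kutafina and V. A. Vladimirov, Q-conditional symmetry as a
source of exact solutions of generalized Burgers equation, Trans. Inst. Math. NAS
of Ukraine {\bf 3} (2006), no. 2, 170--181.

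\bibitem{K} E. V. Kutafina, Transformation of auto-B\"acklund type for hyperbolic
generalization of Burgers equation, arXiv:0709.0852.

\bibitem{DMV} V. G. Danilov, V. P. Maslov and K. A. Volosov, {\it Mathematical
Modelling of Heat and Mass Transfer Processes}, Kluwer, Dordrecht, 1995.

\bibitem{Bruno} A. D. Bruno, {\it Power Geometry in Algebraic and Differential
Equations}, Elsevier, Amsterdam, 2000.

\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. {\bf 24}
(1983), 522--526.

\bibitem{Er} A. Eremenko, Meromorphic traveling wave solutions of the
Kuramoto--Sivashinsky equation, arXiv:nlin/0504053.

\end{thebibliography}

\end{document}
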